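\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\mathit{Sing}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title{Rigid and Normal Lagrangian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-parameter deformation of a lagrangian singularity satisfying Serre's condition $S_2$ is shown to be trivial as soon as it is trivial at one point of each codimension one component of the singular locus. In particular, normal lagrangian singularities have only trivial one-parameter deformations. From an infinitesimal version of this theorem we deduce the conjecture of Sevenheck and van Straten that Givental's varieties $\Sigma_{n,k}$, $n\geq 2$, are rigid for every $k$. More generally, we compute the first order deformations of the lagrangian varieties generated by polynomials with critical points of arbitrary prescribed multiplicities. In dimension $\geq 2$ they are rigid, with the exception of a single series.
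\end{abstract}

\section{Introduction}

Singular lagrangian varieties entered singularity theory with the work of Arnold and Givental on the obstacle problem (see \cite{Giv88}). Their deformation theory was set up by Sevenheck and van Straten \cite{SvS03}, who identified the first order lagrangian deformations of a germ $(L,0)\subset(\dC^{2n},0)$ with the cohomology group $H^1(\cC^\bullet_{L,0})$ of the lagrangian de Rham complex. The germ is called \emph{rigid} if this group is zero.

The main theorem of \cite{SvS04} derives rigidity from three hypotheses: a bound on the dimensions of the strata of constant embedding dimension (``Condition P''), the vanishing of $H^0(L\setminus T,\cH^1(\cC^\bullet_L))$ for a subspace $T$ of the singular locus, and the vanishing of a local cohomology group along $T$. The last one is verified there by a depth condition together with the topological condition $H^1(L\setminus T,\dC)=0$. Combined with computer calculations for surfaces, this gives the rigidity of the varieties $\Sigma_{n,k}$ of \cite{Giv95} for $n\geq2$ and $k\leq5$. For the other values of $k$, rigidity was left as a conjecture.

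Here we work with varieties satisfying Serre's condition $S_2$, for instance Cohen-Macaulay or normal ones, and do not assume Condition P. We prove that a first order deformation is trivial if and only if it has no periods on $L_{reg}$ and is trivial at one arbitrarily chosen point of each codimension one component of the singular locus (theorem \ref{theoMain}). The condition on periods is superfluous if the normalization is smooth.

We apply this to the lagrangian varieties with generating function
$$
\int_0^s g_1(\sigma)^{d_1}\cdots g_l(\sigma)^{d_l}\,d\sigma ,
$$
where the $g_i$ are variable monic polynomials of fixed degrees. The case $l=1$, $d_1=k+1$ is $\Sigma_{n,k}$. In dimension at least two, all these varieties are rigid, except those with integrand $(\sigma-x_0)^{m-1}g(\sigma)^m$, for which $H^1$ has dimension one (theorem \ref{theoClass}). This contains the conjecture.

For deformations over a disc we can remove the condition on periods, so that no topological hypothesis remains (theorem \ref{theoFamily}). It follows that every such deformation of a normal lagrangian singularity is trivial. The legendrian counterpart of this consequence is due to Hwang \cite{Hwang}. The additional difficulty in the symplectic case is that the periods of $p\,dq$ might vary in a family. We exclude this by adapting the argument of Greuel and Steenbrink \cite{GS} on the first Betti number of a smoothing. On the way, we pass from infinitesimal to analytic rigidity. For complete intersections satisfying Condition P, a theorem of this kind was proved by Garay \cite{Garay} with a different method.

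\section{The lagrangian de Rham complex}

A lagrangian variety $L\subset\dC^{2n}$ is a reduced analytic subspace of pure dimension $n$ whose ideal sheaf $\cI$ satisfies $\{\cI,\cI\}\subset\cI$. Germs will be represented in sufficiently small open balls. Thus the pair $(L,\Sing(L))$ is topologically a cone, and the irreducible components of $L$ and of $\Sing(L)$ represent those of the germs.

\begin{definition}
The lagrangian de Rham complex $(\cC^\bullet_L,\delta)$ is the standard complex of the Lie algebroid $\cI/\cI^2$, with terms $\cC^p_L=\cH om_{\cO_L}(\bigwedge^p\cI/\cI^2,\cO_L)$. So $\cC^0_L=\cO_L$, the sheaf $\cC^1_L$ is the normal sheaf $\cN_L$, and $(\delta h)(f)=\{h,f\}$. A section $\phi$ of $\cN_L$ is \emph{closed} if $\delta\phi=0$, that is,
$$
\phi(\{f,g\})=\{\phi(f),g\}+\{f,\phi(g)\}\qquad (f,g\in\cI).
$$
It is \emph{exact at} $z\in L$ if its germ lies in $\delta\cO_{L,z}$.
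\end{definition}

We will use the following facts from \cite{SvS03}.

\begin{theorem}\label{theoBasic}
\begin{enumerate}
\item $\cH^0(\cC^\bullet_L)=\dC_L$, and $H^1(\cC^\bullet_{L,z})$ is the space of first order lagrangian deformations of $(L,z)$.
\item The symplectic form induces an $\cO_L$-linear morphism of complexes $\Omega^\bullet_L\to\cC^\bullet_L$, which is an isomorphism on $L_{reg}$.
\item If $L=L'\times\dC^k\subset\dC^{2n-2k}\times\dC^{2k}$, with projection $\pi:L\to L'$, then the pull-back $\pi^{-1}\cC^\bullet_{L'}\to\cC^\bullet_L$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

Since $\cN_L$ is coherent and torsion free, the second point allows us to regard its sections as meromorphic one-forms on $L$, holomorphic on $L_{reg}$. In particular, a closed section has \emph{periods} along loops in $L_{reg}$.

Recall that $L$ satisfies $S_2$ if the ideal of any analytic subset of codimension at least two locally contains a regular sequence of length two. Equivalently, holomorphic functions extend over such subsets. Sections of $\cN_L$ then extend as well.

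\section{The rigidity theorem}\label{secRigid}

Let $L$ represent a lagrangian singularity satisfying $S_2$, and let $\nu:\tL\to L$ be the normalization. Denote by $Z_1,\ldots,Z_\rho$ the irreducible components of dimension $n-1$ of $\Sing(L)$, and choose arbitrary points $z_j\in Z_j$. We begin with two lemmas.

\begin{lemma}\label{lemPoles}
If a closed section $\phi\in H^0(L,\cN_L)$ is exact at $z_1,\ldots,z_\rho$, then $\nu^*\phi$ is holomorphic on $\tL_{reg}$.
\end{lemma}
\begin{proof}
A pole can occur only along an $(n-1)$-dimensional component $Y$ of $\nu^{-1}(\Sing(L))$. As $\nu$ is finite, $Y$ is mapped onto some $Z_j$, so it contains a point over $z_j$. Near this point $\nu^*\phi$ is the differential of a holomorphic function. Hence there is no pole along $Y$.
\end{proof}

\begin{lemma}\label{lemDescent}
Let $h\in H^0(\tL,\cO_{\tL})$ vanish on $\nu^{-1}(0)$. Suppose that for each $j$ there is $h_j\in\cO_{L,z_j}$ such that $h-h_j\circ\nu$ is locally constant near $\nu^{-1}(z_j)$. Then $h$ is holomorphic on $L$.
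\end{lemma}
\begin{proof}
Fix $j$ and consider
$$
W=\{(y,y')\in\tL\times\tL\;|\;\nu(y)=\nu(y')\in Z_j\},
$$
which is finite over $Z_j$. Choose $z\in Z_j$ close to $z_j$ and outside the images of those components of $W$ which do not map onto $Z_j$. Near each $y\in\nu^{-1}(z)$ we have $h=h_j\circ\nu+c_y$ with a constant $c_y$. For $y,y'\in\nu^{-1}(z)$, let $W'$ be an irreducible component of $W$ through $(y,y')$. The function $h\circ pr_1-h\circ pr_2$ on $W'$ equals $c_y-c_{y'}$ near this point, hence everywhere. But $W'$ contains a point over $0$, where the function vanishes. So all the $c_y$ agree, and $h\in\cO_{L,z}$.

The support of the class of $h$ in the coherent sheaf $\nu_*\cO_{\tL}/\cO_L$ is therefore an analytic subset of $\Sing(L)$ containing none of the $Z_j$. It has codimension at least two in $L$, so it is empty by $S_2$.
\end{proof}

\begin{theorem}\label{theoMain}
Let $L$ represent a lagrangian singularity satisfying $S_2$. A closed section $\phi\in H^0(L,\cN_L)$ lies in $\delta H^0(L,\cO_L)$ if and only if
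\begin{enumerate}
\item $\phi$ is exact at $z_1,\ldots,z_\rho$, and
\item the periods of $\phi$ on $L_{reg}$ vanish.
\end{enumerate}
If $H^1(\tL_{reg},\dC)=0$, for instance if $\tL$ is smooth, then the first condition implies the second.
\end{theorem}
\begin{proof}
Both conditions are clearly necessary. Assume the first. By lemma \ref{lemPoles}, $\nu^*\phi$ is a closed holomorphic form on $\tL_{reg}$, which proves the last assertion. Every loop in $\tL_{reg}$ can be moved into $L_{reg}$, so the second condition gives a primitive $h$ on $\tL_{reg}$. It extends to $\tL$ by normality. Each connected component of $\tL$ has exactly one point over $0$, so we may take $h=0$ on $\nu^{-1}(0)$. If $\phi=\delta h_j$ at $z_j$, then $h-h_j\circ\nu$ is locally constant. By lemma \ref{lemDescent}, $h$ is holomorphic on $L$. Finally, $\phi=\delta h$ because $\cN_L$ is torsion free.
\end{proof}

Under the topological condition $H^1(L\setminus T,\dC)=0$ of \cite{SvS04}, a section which is locally exact on $L\setminus T$ has no periods. So for $S_2$ varieties the theorem includes the criterion applied there.

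\section{Applications}

Fix $n\geq2$, a partition of $\{0,\ldots,n\}$ into blocks, and integers $m_0,\ldots,m_n\geq1$ which are constant on each block. Different blocks may carry the same value. Write $a\sim b$ if $a$ and $b$ lie in the same block. The group $G$ of permutations preserving each block acts as a reflection group on
$$
X=\{x\in\dC^{n+1}\;|\;\textstyle\sum_a m_ax_a=0\}.
$$
So $B=X/G$ is an affine space, with homogeneous coordinates $q_1,\ldots,q_n$ of degrees $w_1\leq\ldots\leq w_n$. Consider the polynomial
$$
F(s,q)=\int_0^s\prod_{a=0}^n(\sigma-x_a)^{m_a}\,d\sigma,
$$
which is homogeneous of degree $w=1+\sum_am_a$.

\begin{definition}
Let
$$
\Sigma=\{(q,p)\in T^*B\;|\;\exists s:\ \partial_sF(s,q)=0,\ p=\partial_qF(s,q)\},
$$
with its reduced structure. We call $\Sigma$ \emph{exceptional} if, up to renumbering, the blocks are $\{0\}$ and $\{1,\ldots,n\}$, and $m_0=m-1$, $m_1=\ldots=m_n=m$ for some $m\geq2$.
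\end{definition}

For a single block and $m_a=k+1$ this is $\Sigma_{n,k}$, and $\Sigma_{n,1}$ is the open swallowtail. In general $\Sigma$ is covered by the \emph{sheets}
$$
\iota_a:X\longrightarrow\Sigma,\qquad x\longmapsto(q,\partial_qF(x_a,q)).
$$
Where the coordinates of $x$ are distinct, $\iota_a$ parametrizes the graph of $du_a$, with $u_a=F(x_a,q)$. Thus $\Sigma$ is lagrangian. It is quasi-homogeneous, with $p_i$ of degree $w-w_i>0$.

For any tuple $(f_0,\ldots,f_n)$ we write $f_{ab}=f_a-f_b$. For $a\neq b$ put
$$
r_{ab}=m_a+m_b+1,\qquad
\mu_{ab}=\begin{cases}r_{ab}-1&\text{if }a\not\sim b,\\ r_{ab}-2&\text{if }a\sim b.\end{cases}
$$
We omit the indices when the pair is clear. The substitution $\sigma=x_a-\tau x_{ab}$ gives
\begin{equation}\label{eqBeta}
u_{ab}=\pm\,x_{ab}^{r}\int_0^1\tau^{m_a}(1-\tau)^{m_b}\prod_{c\neq a,b}(x_{ac}-\tau x_{ab})^{m_c}\,d\tau .
\end{equation}
Call a point of the hyperplane $X_{ab}=\{x_{ab}=0\}$ \emph{general} if it lies on no other such hyperplane. Near a general point we can write
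$$
u_{ab}=\xi^{r},
$$
where $\xi$ is a local equation of $X_{ab}$. If $a\not\sim b$, then $y=\xi$ is part of a local coordinate system on $B$. If $a\sim b$, then $r$ is odd, $\xi$ changes sign under the transposition $(a\,b)$, and $y=\xi^2$ is part of such a system. In both cases $u_a+u_b$ and the $u_c$, $c\neq a,b$, are locally holomorphic on $B$.

We first determine the structure sheaf. For $\Sigma_{n,k}$ its freeness over $\cO_B$ is due to Givental \cite{Giv95}. The proof below is the usual argument for Saito's criterion; compare \cite{FWY} for similar integral bases.

\begin{lemma}\label{lemRing}
As an $\cO_B$-algebra, $\cO_\Sigma$ is the algebra $\cA$ of $G$-equivariant tuples $(f_0,\ldots,f_n)$ of holomorphic functions on $X$ such that $x_{ab}^{\mu_{ab}}$ divides $f_{ab}$ for all $a\neq b$. It is free with basis $1,p_1,\ldots,p_n$. In particular, $\Sigma$ is Cohen-Macaulay. Its normalization is smooth.
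\end{lemma}
\begin{proof}
Pull-back by the sheets identifies $\cO_\Sigma$ with the algebra generated by the tuples $p_i=(\partial u_a/\partial q_i)_a$. These lie in $\cA$, because $\partial_{q_i}\xi^r$ is divisible by $\xi^\mu$.

The determinant of any $n+1$ elements of $\cA$ is divisible by $D=\prod_{a<b}x_{ab}^{\mu_{ab}}$. Let $N=\sum(w_i-1)$ be the number of transpositions in $G$. The determinant of $1,p_1,\ldots,p_n$ is homogeneous of degree
$$
\textstyle\sum(w-w_i)=n(w-1)-N=\deg D.
$$
To see that it is not zero, take a point $x$ with distinct coordinates and suppose that $R(s)=c_0+\sum c_i\partial_{q_i}F(s,q)$ vanishes at all $x_a$. If $\dot x$ is the tangent vector to $X$ lifting $\sum c_i\partial_{q_i}$, then
$$
R'(s)=-\prod_a(s-x_a)^{m_a}\cdot\sum_a\frac{m_a\dot x_a}{s-x_a}.
$$
So $R$ vanishes to order at least $m_a$ at $x_a$ and has at least $w-1$ zeros. Its degree is at most $w-2$, since $\sum m_a\dot x_a=0$. Hence $R=0$, so $\dot x=0$ and all $c_i$ vanish.

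The determinant is thus a non-zero constant multiple of $D$. By Cramer's rule, each element of $\cA$ is a combination of $1,p_1,\ldots,p_n$ with coefficients holomorphic on $X$. The coefficients are unique, hence $G$-invariant.

The algebra of all equivariant tuples is finite over $\cA$ and generically equal to it. It is the product, over representatives $a$ of the blocks, of the structure sheaves of the spaces $X/G_a$. These are smooth, since the stabilizers $G_a$ are reflection groups.
\end{proof}

The lemma shows that $\iota_a(x)\neq\iota_b(x)$ if $x_a\neq x_b$. It follows that each codimension one component of $\Sing(\Sigma)$ is of the form $\iota_a(X_{ab})$. A closed section $\phi$ of $\cN_\Sigma$ gives an equivariant tuple of closed meromorphic forms $\phi_a=\iota_a^*\phi$, and $\phi_a$ has poles only along the $X_{ab}$, $b\neq a$.

\begin{lemma}\label{lemLocal}
Let $x$ be a general point of $X_{ab}$. The closed germs of $\cN_\Sigma$ at $z=\iota_a(x)$ are those of the form
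$$
\phi_a=df_a+\eta,\qquad\phi_b=df_b-\eta,\qquad
\eta=\sum_{|j|<\mu}\alpha_j\,\xi^{j-1}d\xi,
$$
where $f\in\cO_{\Sigma,z}$, $\alpha_j\in\dC$, and only odd $j$ occur if $a\sim b$. The \emph{coefficients} $\alpha_j$ are determined by $\phi$, and they all vanish if and only if $\phi$ is exact at $z$.
\end{lemma}
\begin{proof}
Translate the fibres of $T^*B$ by $-\frac12d(u_a+u_b)$. Then $(\Sigma,z)$ becomes the product of $\dC^{n-1}$ with the plane curve $\Gamma=\{p^2=\frac{r^2}{4\varepsilon^2}y^\kappa\}$. Here $p$ is conjugate to $y=\xi^\varepsilon$, and $\kappa=2r-2$ if $a\not\sim b$, while $\kappa=r-2$ if $a\sim b$. In terms of forms,
$$
\cN_{\Gamma,0}=\cO_{\Gamma,0}\,\frac{dy}{p}=\dC\{y\}\frac{dy}{p}\oplus\dC\{y\}\,dy ,
$$
and $d(y^ip)$ is a non-zero multiple of $y^{\kappa+i-1}dy/p$. So the forms $y^idy/p$ with $0\leq i\leq\kappa-2$ are a basis of $H^1(\cC^\bullet_{\Gamma,0})$. Up to constant factors they are the forms $\xi^{j-1}d\xi$ listed, with opposite signs on the two sheets. Now apply theorem \ref{theoBasic}(3).
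\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemSurface}
Let $n=2$. Suppose that a closed germ $\phi\in\cN_{\Sigma,0}$ has a coefficient $\alpha_j\neq0$ along $X_{ab}$. Then $\Sigma$ is exceptional, $a\not\sim b$, and $j=2m-2$.
\end{lemma}
\begin{proof}
The numbers $2\alpha_j$ are Laurent coefficients of $\phi_a-\phi_b$, so they can be computed term by term from the expansion of $\phi$ into homogeneous closed sections. We may therefore assume that $\phi$ is homogeneous, of degree $e\in\dZ$ as a one-form. Put $\theta=e/w$. The Euler field $E$ satisfies $E\xi=\frac wr\xi$, so along any of the three lines only the coefficient with $j=\theta r$ can be non-zero. Call a pair \emph{active} if it is non-zero. The set of active pairs is non-empty and $G$-stable.

From now on $a,b,c$ denote the three indices in any order. If $ab$ is active, then $w=r_{ab}+m_c$ gives
\begin{equation}\label{eqInt}
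|\theta|<1,\qquad\theta r_{ab}\in\dZ,\qquad\theta m_c\in\dZ .
\end{equation}

\emph{One block.} Here $r_{ab}=2m_c+1$, so \eqref{eqInt} forces $\theta\in\dZ$ and hence $\theta=0$. Then $j=0$ is not odd, a contradiction. Thus there are two or three blocks, and $(w_1,w_2)$ is $(1,2)$ or $(1,1)$, respectively.

On the line $x_{ac}=1$ with parameter $\epsilon=x_{ab}$, formula \eqref{eqBeta} reads
\begin{equation}\label{eqExp}
u_{ab}=\textup{const}\cdot\epsilon^{r}\Bigl(1-\frac{m_c(m_a+1)}{r+1}\,\epsilon+\ldots\Bigr),\qquad r=r_{ab}.
\end{equation}

\emph{Degrees $e\leq0$.} By lemma \ref{lemRing}, the ideal of $\Sigma$ is generated by three homogeneous elements
$$
R_{ik}\in p_ip_k+\cO_B+\cO_Bp_1+\cO_Bp_2\qquad(1\leq i\leq k\leq2).
$$
The Poisson bracket has degree $-w$, so $\phi(R_{ik})$ has degree $e+w-w_i-w_k$. If $e<2w_1-w_2$, this is less than the degrees of $p_1$ and $p_2$, so all $\phi(R_{ik})$ lie in $\cO_B$. The element $p_2R_{11}-p_1R_{12}$ of the ideal has degree at most two in $p$ and is therefore an $\cO_B$-linear combination of the $R_{ik}$. Hence $p_2\phi(R_{11})-p_1\phi(R_{12})\in\cO_B$, which gives $\phi(R_{11})=\phi(R_{12})=0$. In the same way $\phi(R_{22})=0$, so $\phi=0$.

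This leaves only $e=0$ with two blocks, say $\{a\}$ and $\{b,c\}$. The pair $bc$ is not active, and along $X_{ab}$ and $X_{ac}$ the poles are logarithmic with constant residues. A holomorphic one-form of degree zero on $X$ vanishes, so
$$
\phi_a=\alpha_0\,d\log(x_{ab}x_{ac}),\qquad\phi_b=-\alpha_0\,d\log x_{ab}.
$$
On the line $x_{ac}=1$ we get $\phi_a-\phi_b=2\alpha_0\,d\epsilon/\epsilon$. As $\mu_{ab}\geq2$, lemma \ref{lemLocal} requires this to be $2\alpha_0\,d\xi/\xi+O(\epsilon)\,d\epsilon$. By \eqref{eqExp} this forces $\alpha_0=0$, a contradiction.

\emph{Degrees $e>0$.} Now $0<\theta<1$. The $\phi_a$ have no poles, so the functions $h_a=\phi_a(E)/e$ are binary forms of degree $e$. By lemma \ref{lemLocal},
\begin{equation}\label{eqH}
h_{ab}=\beta\,\xi^{\theta r}+O(\xi^\mu),
\end{equation}
with a constant $\beta$ which is non-zero exactly for active pairs. Put $o_{ab}=\theta r_{ab}$ if $ab$ is active and $o_{ab}=\mu_{ab}$ otherwise. Then $h_{ab}$ vanishes to order at least $o_{ab}$ along $X_{ab}$.

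Any two of these three numbers have sum greater than $e$. Indeed, one always has $o_{ac}>\theta m_c$, so $o_{ab}+o_{ac}>\theta w=e$ if $ab$ is active. If neither $ac$ nor $bc$ is active, then $G$-stability shows that $\{c\}$ is a block, and $o_{ac}+o_{bc}=m_a+m_b+2m_c\geq w>e$.

We now use the Wronskian argument familiar from the Mason-Stothers theorem. Take three binary forms of degree $e$, not all zero and with sum zero, which vanish to orders at least $o_{ab},o_{bc},o_{ac}$ along the respective lines. They cannot be proportional, for otherwise a non-zero form would have more than $e$ zeros. The Jacobian of any two of them is then the same non-zero form of degree $2e-2$, up to sign. Counting its zeros on the three lines gives
\begin{equation}\label{eqWronski}
o_{ab}+o_{bc}+o_{ac}\leq2e+1 ,
\end{equation}
and the inequality is strict if one of the forms vanishes to higher order than prescribed.

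Apply this to $h_{ab},h_{bc},h_{ca}$. Put $l=w-e$ and $k_{ab}=r_{ab}-o_{ab}$. The three numbers $r_{ab}$ add up to $2w+1$, so \eqref{eqWronski} becomes
$$
k_{ab}+k_{bc}+k_{ac}\geq2l .
$$
For an inactive pair, $k_{ab}$ is $2$ if $a\sim b$ and $1$ otherwise. For an active pair,
$$
2\leq k_{ab}=(1-\theta)r_{ab}=l-(1-\theta)m_c\leq l-1
$$
by \eqref{eqInt}. In particular $l\geq3$. With three active pairs, the sum of the $k_{ab}$ would be $2l+1-\theta$, which is not an integer. With one active pair, the remaining index forms a block, and the sum is at most $l+1<2l$. So exactly two pairs are active, say $ab$ and $ac$. The sum is then at most $2(l-1)+2$, and equality must hold throughout. This means that $b\sim c$, that $m:=m_b=m_c$ equals $1/(1-\theta)\geq2$, and that \eqref{eqWronski} is an equality. With $k=k_{ab}$ and $r=r_{ab}$ we have $r=km$ and $m_a+1=(k-1)m$.

It remains to show that $k=2$. Consider the polynomials
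$$
v_i=\int_0^{x_i}(\sigma-x_a)^{\theta(m_a+1)-1}\bigl((\sigma-x_b)(\sigma-x_c)\bigr)^{\theta m}\,d\sigma .
$$
The exponents are the non-negative integers $(k-1)(m-1)-1$ and $m-1$, and the degree is $e$. By \eqref{eqBeta} for these exponents, $v_{ab},v_{bc},v_{ca}$ vanish exactly to the orders $o_{ab},o_{bc},o_{ac}$. Choose $\lambda\in\dC$ such that $h_{ab}-\lambda v_{ab}$ vanishes to order greater than $o_{ab}$. As \eqref{eqWronski} is an equality, the Wronskian argument applied to $h-\lambda v$ shows that $h_{ab}=\lambda v_{ab}$.

If $k\geq3$, then $\mu_{ab}\geq\theta r+2$. By \eqref{eqH}, the first two terms of $v_{ab}$ on the line $x_{ac}=1$ are then proportional to those of $u_{ab}^\theta$. Using \eqref{eqExp} for both, we find
$$
\frac{\theta^2m(m_a+1)}{\theta r+1}=\frac{\theta\,m(m_a+1)}{r+1},
$$
that is, $\theta=1$. This is impossible. So $k=2$, which means $m_a=m-1$ and $j=\theta r=2m-2$.
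\end{proof}

To pass to higher dimensions we need the transversal surface singularities. For $\Sigma_{n,k}$ they were described in \cite{SvS04}.

\begin{lemma}\label{lemProduct}
Let $a,b,c$ be distinct, and let $\Sigma'$ be the surface defined by $m_a,m_b,m_c$ and the induced partition. Let $x\in X$ be a point with $x_a=x_b=x_c$ and no further coincidences. Then $(\Sigma,\iota_a(x))$ is symplectomorphic to $(\Sigma'\times\dC^{n-2},0)$, in a way which preserves the sheets $a,b,c$ and the functions $u_{ab},u_{bc},u_{ac}$.
\end{lemma}
\begin{proof}
Put $w'=m_a+m_b+m_c+1$. Near $s=x_a$, the family $F$ unfolds a singularity of type $A_{w'-1}$. By versality there are a local coordinate $s'=s'(s,q)$ and holomorphic functions $\lambda_i(q)$ with
$$
F=\frac{(s')^{w'}}{w'}+\sum_{i=0}^{w'-2}\lambda_i(q)\,(s')^i .
$$
The critical points of this polynomial are $x'_i=s'(x_i,q)$, $i\in\{a,b,c\}$, with multiplicities $m_i$. So $x'$ lies in the plane $X'$ belonging to $\Sigma'$, and $u_i=\lambda_0+u'_i(x')$. The differences of the $x'_i$ are unit multiples of those of the $x_i$. Hence $x'$ and the other $n-2$ coordinates of $x$ define a local isomorphism $X\cong X'\times\dC^{n-2}$, equivariant for the stabilizer of $x$. It descends to a local isomorphism $B\cong B'\times\dC^{n-2}$. Its cotangent lift, combined with translation by $-d\lambda_0$, is the required symplectomorphism.
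\end{proof}

\begin{theorem}\label{theoClass}
For all $n\geq2$, all partitions and all multiplicities,
$$
\dim H^1(\cC^\bullet_{\Sigma,0})=\begin{cases}1&\text{if $\Sigma$ is exceptional,}\\0&\text{otherwise.}\end{cases}
$$
\end{theorem}

\begin{corollary}
The lagrangian singularity $(\Sigma_{n,k},0)$ is rigid for all $n\geq2$ and $k\geq1$.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $\phi$ be a closed section on a representative of $(\Sigma,0)$. By lemmas \ref{lemRing} and \ref{lemLocal} and theorem \ref{theoMain}, it is exact provided that, for one pair $ab$ in each $G$-orbit, its coefficients vanish at some general point of $X_{ab}$.

Given $ab$, choose a third index $c$ and a point near $0$ as in lemma \ref{lemProduct}. By theorem \ref{theoBasic}(3), the class of $\phi$ at this point is pulled back from $\Sigma'$. Lemma \ref{lemSurface} shows that the coefficients of $\phi$ at nearby general points of $X_{ab}$ vanish, unless $a\not\sim b$ and $\Sigma'$ is exceptional. In that case only $\alpha_{2m-2}$ can be non-zero. If this case occurs for every $c$, then after possibly exchanging $a$ and $b$ we have $m_a=m_b-1$ and $c\sim b$ for all $c\neq a$. So $\Sigma$ is exceptional and $ab$ belongs to the orbit of the pair $01$. Thus $H^1(\cC^\bullet_{\Sigma,0})=0$ if $\Sigma$ is not exceptional. If it is exceptional, a single linear condition ensures exactness, so the dimension is at most one.

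In the exceptional case, consider the equivariant tuple
$$
v_a=\int_0^{x_a}(\sigma-x_0)^{m-2}\prod_{b=1}^n(\sigma-x_b)^{m-1}\,d\sigma .
$$
For $b,c\geq1$, the difference $v_{bc}$ vanishes to order $2m-1=\mu_{bc}$ along $X_{bc}$. Along $X_{0b}$ we have $r=2m$ and $\mu=2m-1$. By \eqref{eqBeta}, both $v_{0b}$ and $\xi^{2m-2}$ are congruent modulo $\xi^{2m-1}$ to non-zero constant multiples of
$$
x_{0b}^{2m-2}\prod_{c\neq0,b}x_{0c}^{m-1}.
$$
By lemmas \ref{lemRing} and \ref{lemLocal}, $dv$ is a closed section of $\cN_\Sigma$ outside a subset of codimension two, with $\alpha_{2m-2}\neq0$ along $X_{0b}$. It extends to $\Sigma$ by $S_2$ and is not exact at $0$.
\end{proof}

\section{Lagrangian families}

We return to the notation of section \ref{secRigid}; in particular, $L$ satisfies $S_2$. A \emph{one-parameter deformation} of $(L,0)$ is a germ $\cL\subset\dC^{2n}\times\dC$, flat over the $t$-line, with lagrangian fibres $L_t$ and $L_0=L$. We represent it in the product of a small ball and a much smaller disc. Then $\cL$ is Stein and contractible, and $L_t$ is the Milnor fibre for $t\neq0$. The deformation is \emph{trivial at} $z\in L$ if, near $z$, it is the image of $L$ under a holomorphic family of symplectomorphisms starting at the identity.

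Using the Poisson bracket of $\dC^{2n}$, with $t$ as a parameter, one defines the relative complex $\cO_\cL\stackrel{\delta}{\to}\cN_\cL\to\ldots$ as before (see \cite{Garay}). Its terms have no $t$-torsion, and near $L_{reg}$ it is the relative de Rham complex. The \emph{Kodaira-Spencer section}
$$
\phi\in H^0(\cL,\cN_\cL),\qquad\phi(f)=\partial_tf|_\cL ,
$$
is closed. The equation $\phi=\delta H$ says that the vector field $\partial_t-\{H,\cdot\}$ is tangent to $\cL$. Hence the deformation is trivial at $z$ if and only if $\phi\in\delta\cO_{\cL,z}$.

\begin{lemma}\label{lemLeading}
Suppose that $\phi=\delta H+t^k\psi$ near $z\in L$. Then $\psi|_L$ is a closed germ of $\cN_L$, and its class in $H^1(\cC^\bullet_{L,z})$ depends only on $\phi$ and $k$. The class vanishes if and only if $\phi\in\delta\cO_{\cL,z}+t^{k+1}\cN_{\cL,z}$.
\end{lemma}
\begin{proof}
The section $\psi$ is closed because there is no $t$-torsion. If $\delta H'\in t^k\cN_{\cL,z}$, then $k$ applications of $\cH^0(\cC^\bullet_L)=\dC_L$ give $H'\in\dC[t]+t^k\cO_{\cL,z}$. So $\psi$ is unique modulo $\delta\cO_{\cL,z}$. This proves that the class is well defined, and also the ``if'' part. Conversely, let $\psi|_L=\delta h$ and extend $h$ to $\cL$. The values of $\psi-\delta h$ are divisible by $t$, so $\psi-\delta h\in t\cN_{\cL,z}$, and we replace $H$ by $H+t^kh$.
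\end{proof}

\begin{lemma}\label{lemConv}
If $\phi\in\delta\cO_{\cL,z}+t^k\cN_{\cL,z}$ for all $k$, then $\phi\in\delta\cO_{\cL,z}$.
\end{lemma}
\begin{proof}
We may take $z=0$. Choose germs $H_k$ with $\phi-\delta H_k\in t^k\cN_{\cL,0}$. A loop in $L_{reg}$ extends to a family of loops in the nearby fibres and so defines a period of $\phi$ in $\dC\{t\}$. The loop can be moved arbitrarily close to $0$, so this period is divisible by every $t^k$ and vanishes. Hence $\phi=\delta P$ for a holomorphic function $P$ on a neighbourhood of $L_{reg}$ in $\cL$. Let $e_i$ be the locally constant functions near $L_{reg}$ which equal $1$ on one component of $L_{reg}$ and $0$ on the others. For each $k$ there are polynomials $c_i^{(k)}(t)$ such that, along $L_{reg}$ near $0$,
\begin{equation}\label{eqApprox}
H_k\equiv P+\sum c_i^{(k)}e_i\pmod{t^k}.
\end{equation}

Choose a linear map $y:\dC^{2n}\to\dC^n$ which is finite on $(L,0)$, and let $\cF$ be the direct image of $\cO_\cL$ under a finite representative of $(y,t)$. The sheaf $\cF/t\cF$ is reflexive on $\dC^n$ by $S_2$. It follows that $\cF$ is reflexive near $0$. Indeed, reflexivity means that $\mathit{Ext}^i(-,\cO)$ has support of codimension at least $i+2$ for $i\geq1$, and $\mathit{Ext}^i(\cF,\cO)/t$ embeds into the corresponding module for $\cF/t\cF$. So we can write $\cF$ as the kernel of a map $\cO^M\to\cO^{M'}$.

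After a linear change of the coordinates $y$, there is a small closed polydisc $Q$ around $0$ such that $y(\Sing(L))$ misses $K=\{y\in Q\,|\,|y_1|\text{ is maximal}\}$ and meets the $y_1$-axis of $Q$ at most in $0$. Near $K\times\{0\}$, the functions $P$ and $e_i$ are sections of $\cF\subset\cO^M$. Expand their components in Laurent series in $y_1$ and power series in $y_2,\ldots,y_n$. The condition that $P+\sum c_i(t)e_i$ contain no negative powers of $y_1$ is an infinite system of linear equations for the finitely many $c_i$, with coefficients in $\dC\{t\}$.

The $c_i^{(k)}$ solve this system modulo $t^k$. For if $y_2,\ldots,y_n$ are small, the circle in the Cauchy integrals can be shrunk into the region where \eqref{eqApprox} holds without meeting $y(\Sing(L))$. Since $\dC\{t\}$ is noetherian, the system is equivalent to a finite one. By Krull's intersection theorem, it has a solution in $\dC\{t\}$.

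For this solution, the components of $H=P+\sum c_ie_i$ extend holomorphically to a neighbourhood of $Q\times\{0\}$. By the identity theorem they still lie in the kernel $\cF$, so $H$ is holomorphic on $\cL$ near $0$. The section $\phi-\delta H$ vanishes over a neighbourhood of $K\times\{0\}$. As the direct image of $\cN_\cL$ is torsion free, it vanishes identically.
\end{proof}

The next lemma is a version of the theorem of Greuel and Steenbrink \cite{GS} on smoothings of normal isolated singularities, and the proof follows their method (see also \cite{vS17}). We use the constructibility of vanishing cycles \cite{Dimca} and the quasi-unipotence of the monodromy of a function on an arbitrary analytic germ \cite{Le}.

\begin{lemma}\label{lemBetti}
If the deformation is trivial at $z_1,\ldots,z_\rho$, then $b_1(L_t)=0$.
\end{lemma}
\begin{proof}
After a base change $t\mapsto t^d$, we may assume that the monodromy on $H^1(L_t,\dZ)$ is unipotent. Let $T\subset L$ be the closure of the set of points where the local Milnor fibre is not acyclic. This is an analytic subset of $\Sing(L)$ which misses the $z_j$, so it has codimension at least two in $L$. By $S_2$, the space $L\setminus T$ is connected, and the ideal of $T$ in $\cO_\cL$ locally contains a regular sequence $t,f_1,f_2$. Thus $\cH^i_T(\cO_\cL)=0$ for $i\leq2$ (\cite{BS}, chapter II). Consequently, functions on $\cL\setminus T$ extend to $\cL$, and $H^1(\cL\setminus T,\cO)=H^1(\cL,\cO)=0$. Units on $\cL\setminus T$ extend to units on the contractible space $\cL$, so they have logarithms. The exponential sequence now gives $H^1(\cL\setminus T,\dZ)=0$.

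Near a point of $L\setminus T$, the space $\cL\setminus L$ has the cohomology of a punctured disc, via $t$. The Leray spectral sequence of the inclusion $\cL\setminus L\subset\cL\setminus T$ yields an exact sequence
$$
0=H^1(\cL\setminus T,\dZ)\longrightarrow H^1(\cL\setminus L,\dZ)\longrightarrow H^0(L\setminus T,\dZ)=\dZ .
$$
So $b_1(\cL\setminus L)\leq1$. By the Wang sequence, $b_1(\cL\setminus L)$ is at least one plus the rank of the monodromy invariants in $H^1(L_t,\dZ)$. Hence there are no invariants. As the monodromy is unipotent, $b_1(L_t)=0$.
\end{proof}

\begin{theorem}\label{theoFamily}
Let $(L,0)$ be a lagrangian singularity satisfying $S_2$. A one-parameter deformation which is trivial at one point of each codimension one component of $\Sing(L)$ is trivial at $0$.
\end{theorem}
\begin{proof}
Let $\gamma$ be a loop in $L_{reg}$, and extend it to a family of loops $\gamma_t\subset(L_t)_{reg}$. By lemma \ref{lemBetti}, a positive multiple of $\gamma_t$ is homologous in $(L_t)_{reg}$ to the boundary of a semianalytic chain in $L_t$. The symplectic form $\omega=d(p\,dq)$ vanishes on $(L_t)_{reg}$. By Whitney's condition (a), it vanishes on every stratum of a Whitney stratification of $L_t$. Stokes' theorem for semianalytic chains \cite{BH} therefore gives
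$$
\int_{\gamma_t}p\,dq=0 .
$$
Up to sign, the one-form $\phi$ on $L_t$ is the contraction of $\omega$ with the normal velocity of the family. Differentiating with respect to $t$, we obtain $\int_{\gamma_t}\phi=0$.

We now show by induction on $k$ that $\phi=\delta H+t^k\psi$, with $H$ and $\psi$ defined on all of $\cL$. For $k=0$ take $H=0$. Given such a decomposition, $\psi|_L$ is exact at the given points $z_j$ by lemma \ref{lemLeading}. Its periods vanish because $t^k\int_{\gamma_t}\psi=\int_{\gamma_t}\phi=0$. By theorem \ref{theoMain}, $\psi|_L=\delta h$ with $h$ holomorphic on $L$. Extend $h$ to the Stein space $\cL$ and replace $H$ by $H+t^kh$. This completes the induction, and lemma \ref{lemConv} concludes the proof.
\end{proof}

\begin{corollary}\label{corFamily}
Let $(L,0)$ be a lagrangian singularity satisfying $S_2$. Every one-parameter deformation of $(L,0)$ is trivial in each of the following cases.
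\begin{enumerate}
\item $L$ is normal.
\item There is an analytic subset $T$ of codimension at least two such that, for all small representatives, $H^0(L\setminus T,\cH^1(\cC^\bullet_L))=0$.
\item $(L,0)$ is rigid, for instance $L=\Sigma_{n,k}$ with $n\geq2$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case there are no components $Z_j$. In the second, suppose that $\phi\in\delta\cO_\cL+t^k\cN_\cL$ at every point of $L\setminus T$. The classes of lemma \ref{lemLeading} glue to a section of $\cH^1(\cC^\bullet_L)$ over $L\setminus T$, which must vanish. So the same holds with $k+1$ in place of $k$. By induction and lemma \ref{lemConv}, the deformation is trivial along $L\setminus T$, and the theorem applies. The third case follows directly from lemmas \ref{lemLeading} and \ref{lemConv}.
\end{proof}

The condition $S_2$ cannot be omitted from theorems \ref{theoMain} and \ref{theoFamily}. For $n\geq2$, take the union of the zero section of $T^*\dC^n$ with the graph of $d(q_1^3+tq_1+q_2^2+\ldots+q_n^2)$. This family is flat because the intersection of its two components is flat. The special fibre has an isolated singular point, which splits into two for $t\neq0$. The first order deformation, given by $0$ on one component and $\pm dq_1$ on the other, has no periods but is not exact.

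We do not know whether the condition on periods can be dropped from theorem \ref{theoMain} in general. In particular, it remains open whether $H^1(\cC^\bullet_{L,0})=0$ for every normal lagrangian singularity. By corollary \ref{corFamily}, a non-zero class could not be tangent to any one-parameter deformation.

\end{document}
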